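# Exponential Fast-Forwarding of Pairing Hamiltonians with Nearest-Neighbor Interacting Qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing polynomial-size algorithms for the dynamics of pairing Hamiltonians use a number of gates that grows at least linearly with the simulated time $t$. We show that the reduced BCS Hamiltonian, with $N$ arbitrary levels and a uniform coupling of any strength, can be simulated on a qubit chain to error $\eta$ with a number of gates polynomial in $N$, $\log t$ and $\log(1/\eta)$. For general couplings, only the deviation from uniformity incurs a cost linear in time. The algorithm rests on a proof that the joint eigenvalues of the Richardson–Gaudin charges are separated by an inverse polynomial. We also obtain an exponentially precise energy measurement, the efficient preparation of every eigenstate, and a polynomial-time classical solution of the Bethe equations.

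## I. Introduction

Real-time evolution of interacting particles is the original task proposed for quantum computers [1]. Pairing Hamiltonians, which describe superconducting grains and atomic nuclei, were among its first targets [2]. Wang, Gu, Wu and Liu [3] showed how to simulate them on chains with Ising, XY or Heisenberg couplings, using $O(N^4)$ single-qubit gates per Trotter step.

Later work has made each step cheaper. Swap networks need $O(N^2)$ gates on a line [4], and couplings of low rank allow further savings [5]. Product formulas have been built from the conserved charges of the BCS model [6]. Qubitization with a block encoding of the pairing Hamiltonian gives a logarithmic dependence on the error [7,8]. In all these methods the cost is at least linear in $t$.

Removing this growth is called fast-forwarding. It is impossible for general Hamiltonians unless BQP = PSPACE, and it is equivalent to measuring the energy with exponential precision [9]. The standard examples are commuting, quadratic and permutation-invariant Hamiltonians [9,10]. The reduced BCS Hamiltonian with unequal levels is none of these.

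It is, however, integrable [11]. The closest earlier work is that of Lutz, Piroli, Styliaris and Cirac [12], who proposed to prepare its eigenstates adiabatically with a parent Hamiltonian made from the conserved charges. They left two points open. The first is an inverse-polynomial separation of the joint eigenvalues, which they proved in limiting regimes and otherwise tested numerically. The second is whether the Bethe equations can be solved in polynomial time, which they assumed. The available solvers [13,14] have no running-time guarantee.

Here we settle both points and use them to fast-forward the model. To our knowledge, neither the separation bound nor the fast-forwarding was known. Section II states the task and the main result. The separation is proved in Sec. III, and the algorithms are given in Sec. IV. Their fidelity and complexity are analyzed in Secs. V and VI. Section VII describes the measurement scheme, and Sec. VIII concludes.

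## II. Preliminaries

### A. Pairing Hamiltonians and conserved charges

In the qubit representation [2,3], a pairing Hamiltonian on $N\ge2$ levels is

$$H_p=\sum_{m}\frac{\varepsilon_m}{2}\sigma^z_m+\sum_{m<l}\frac{V_{ml}}{2}\left(\sigma^x_m\sigma^x_l+\sigma^y_m\sigma^y_l\right).\tag{1}$$

We write $H_V$ for the reduced BCS Hamiltonian, in which $V_{ml}=V$. The operator $\Sigma=\sum_m\sigma^z_m$ is conserved, and we call its eigenspaces sectors.

For $\varepsilon_1<\dots<\varepsilon_N$, put $\Gamma_{ml}=1/(\varepsilon_m-\varepsilon_l)$ and $\Gamma_{mm}=0$. The charges

$$R_m(b)=b\,\sigma^z_m+\frac12\sum_{l}\Gamma_{ml}\,\vec\sigma_m\cdot\vec\sigma_l\tag{2}$$

commute with each other for every complex $b$ [11]. Summing them gives $\sum_mR_m=b\Sigma$ and

$$H_V=V\sum_m\varepsilon_mR_m\!\left(\frac1{2V}\right)-\frac V4\left(\Sigma^2-N\right).\tag{3}$$

Every joint eigenvalue $r=(r_1,\dots,r_N)$ solves the quadratic Bethe equations [13,15]

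$$F_m(r)\equiv r_m^2-b^2-\sum_l\left(\Gamma_{ml}r_l+\tfrac34\Gamma_{ml}^2\right)=0.\tag{4}$$

These hold as operator identities, as one checks by squaring Eq. (2) and using $\Gamma_{lk}(\Gamma_{ml}-\Gamma_{mk})=\Gamma_{ml}\Gamma_{mk}$ for distinct indices. Their Jacobian is $\mathcal J(r)=2\,\mathrm{diag}(r)-\Gamma$.

We also write $\delta_j=\varepsilon_{j+1}-\varepsilon_j$ and $A=3N/(2\min_j\delta_j)$. Then $\|R_m-b\sigma^z_m\|\le A$ and $\|\Gamma\|\le A$.

### B. Qubits with nearest-neighbor coupling

The simulator is a chain with Hamiltonian

$$H=\sum_l\frac{\omega_l}{2}\sigma^z_l+\sum_l\sum_{\alpha=x,y,z}J^\alpha_l\sigma^\alpha_l\sigma^\alpha_{l+1},\tag{5}$$

in which every bond has a nonzero coupling. This covers the longitudinal Ising, transverse Ising, XY and Heisenberg chains of Ref. [3]. As there, single-qubit rotations are instantaneous. We allow ancillary qubits in the chain.

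### C. Quantum simulations

Let $E$ bound all $|\varepsilon_m|$ and $|V_{ml}|$, let $0<\eta<1/2$, and define

$$n=N+\log_2(1+E|t|)+\log_2\frac1\eta,\qquad \lambda=\min_V\sum_{m<l}|V_{ml}-V|.$$

**Theorem 1.** *For every pairing Hamiltonian and every $t$ there is a circuit $\mathcal C$ of $(1+\lambda|t|)\,\mathrm{poly}(n)$ single-qubit and nearest-neighbor CNOT gates, on a line of $\mathrm{poly}(n)$ qubits, such that*

$$\big\|\,\mathcal C|\phi\rangle|0\rangle-e^{-iH_pt}|\phi\rangle|0\rangle\big\|\le\eta$$

*for all unit vectors $|\phi\rangle$. The circuit can be generated classically in time polynomial in its size. In particular, $H_V$ requires only $\mathrm{poly}(n)$ gates.*

No assumption is made about the level spacings, the sign or size of the coupling, or the initial state.

## III. Separation of the Conserved Charges

The $2^N$ energies are in general exponentially close to each other. We show that the vectors $r$ are not. In this section the levels are distinct and $b>0$.

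### A. Labels of the eigenstates

The simplicity of the joint spectrum is known [15,16], as is the determinant form of the eigenprojectors [17]. We include a short proof because we need the following bound.

**Lemma 1.** *The joint spectrum of the $R_m$ is simple, and $|\det\mathcal J(r)|\ge b^N$ at every joint eigenvalue.*

*Proof.* Let $|{\rightarrow}\rangle$ and $|{\leftarrow}\rangle$ be the states with all spins along $+x$ and $-x$. In the $x$ basis, $\vec\sigma_m\cdot\vec\sigma_l$ conserves the number of flipped spins, while $\sigma^z_m$ flips spin $m$. For any set $X$ of sites,

$$\prod_{m\in X}R_m|{\rightarrow}\rangle=b^{|X|}\prod_{m\in X}\sigma^z_m|{\rightarrow}\rangle+(\text{states with fewer than }|X|\text{ flips}).\tag{6}$$

These $2^N$ vectors are linearly independent. The charges therefore generate an algebra of dimension $2^N$, which proves simplicity.

For two different joint eigenvalues, Eq. (4) gives $[\mathrm{diag}(\tilde r+r)-\Gamma](\tilde r-r)=0$. Hence the operator $\det[\mathrm{diag}(R_m+r_m)-\Gamma]$ equals $\det\mathcal J(r)\,\Pi_r$, where $\Pi_r$ is the eigenprojector. This operator is $\prod_mR_m$ plus products of fewer charges. Equation (6) then gives $b^N=\det\mathcal J(r)\,\langle{\leftarrow}|\Pi_r|{\rightarrow}\rangle$, and the matrix element has modulus at most one. ∎

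By simplicity, the joint eigenvectors form continuous branches for $0<b<\infty$. For $b>A$, each $r_m$ lies within $A$ of $bs_m$, with a sign $s_m=\pm1$ that is constant along the branch. The eigenvector obeys $\|(\sigma^z_m-s_m)\psi\|\le2A/b$, so

$$1-|\langle s|\psi\rangle|^2\le NA^2/b^2,\tag{7}$$

where $|s\rangle$ is a computational basis state. Thus the branches $\psi_s(b)$ correspond one-to-one to the *labels* $s\in\{\pm1\}^N$.

### B. A real function attached to each eigenstate

We use the known correspondence between Bethe states and differential equations [13,16]. Given a joint eigenvalue $r$, consider

$$\varphi''=U\varphi,\qquad U(z)=b^2+\sum_m\left[\frac{3}{4(z-\varepsilon_m)^2}+\frac{r_m}{z-\varepsilon_m}\right].\tag{8}$$

The exponents at $\varepsilon_m$ are $-1/2$ and $3/2$. The Frobenius series has no logarithm exactly when the constant term of $U$ at $\varepsilon_m$ equals $r_m^2$, which is Eq. (4). With $W=\prod_m(z-\varepsilon_m)$, every function $u=\sqrt W\varphi$ is therefore entire.

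The equation for $u$ has rational coefficients and tends to $u''=b^2u$ at infinity. Halphen's theorem [18] states that a monic linear differential equation with rational coefficients bounded at infinity, all of whose solutions are meromorphic, has a basis of solutions of the form (rational function) × (exponential). Here the rational factors are polynomials and the exponents are $\pm b$. Both signs occur because the Wronskian is proportional to $W$. We obtain

$$u_\pm=P_\pm(z)e^{\pm bz},\qquad u_+'u_--u_+u_-'=2bW,$$

with monic polynomials satisfying $\deg P_++\deg P_-=N$. They are unique, and hence real.

For $z=x+iy$ define

$$h(z)=\frac{\mathrm{Im}\,(u_+\overline{u_-})}{2b|W|}=\mathrm{Im}\,(\varphi_+\overline{\varphi_-}),\qquad\varphi_\pm=\frac{u_\pm}{\sqrt{2bW}}.\tag{9}$$

The zero set of $h$ is the analogue of the net of Eremenko and Gabrielov [19]. Functions of this kind are familiar from real projective structures [20].

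The function $h$ is smooth away from the $\varepsilon_m$. On the real axis, $h=0$ and $\partial_yh=\mathrm{sign}\,W$. The numerator in Eq. (9) vanishes to second order at each $\varepsilon_m$, so $h$ is continuous there. At infinity, $\limsup|h|\le1/(2b)$. With $\partial=(\partial_x-i\partial_y)/2$, the function satisfies

$$\partial^2h=Uh,\qquad|\nabla h|^2-h\nabla^2h=|\varphi_+'\varphi_--\varphi_+\varphi_-'|^2=1.\tag{10}$$

**Lemma 2.** *For $y>0$ we have $|h|\le\min(y,Y)$, where $Y=2N/b$.*

*Proof.* The first bound follows from Ahlfors' comparison argument [21]. For $a,\tau>0$ let

$$f=\frac{|z+i(a+\tau)|^2-a^2}{2a}.$$

This function is positive for $y\ge0$ and obeys $|\nabla f|^2-f\nabla^2f=1$. The ratio $|h|/f$ vanishes on the real axis and at infinity, so it has an interior maximum. At that point $0\ge\nabla^2\ln(|h|/f)=f^{-2}-h^{-2}$. Hence $|h|\le f$ everywhere. Letting $a\to\infty$ and $\tau\to0$ gives $|h|\le y$.

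Now suppose $\sup|h|>Y$. The supremum is then attained at a point with $y>Y$. There $\nabla h=0$, so $|\partial\bar\partial h|=1/(4|h|)$ by Eq. (10). The Hessian is semidefinite and has eigenvalues $2(\partial\bar\partial h\pm|\partial^2h|)$. It follows that $|U|h^2\le1/4$.

On the other hand, by Eq. (2), $U(z)-b^2$ is an eigenvalue of

$$b\sum_m\frac{\sigma^z_m}{z-\varepsilon_m}+\frac14\sum_{m,l}\frac{\vec\sigma_m\cdot\vec\sigma_l}{(z-\varepsilon_m)(z-\varepsilon_l)}.$$

The norm of this operator is at most $bN/y+3N^2/(4y^2)\le11b^2/16$. Thus $|U|>b^2/4$, and $|h|<1/b<Y$ at the maximum. This is a contradiction. ∎

### C. Comparison of two eigenstates

Take two joint eigenvalues $r\neq\tilde r$, with functions $U,h$ and $\tilde U,\tilde h$. Put $d=r-\tilde r$ and

$$D(z)=U-\tilde U=\sum_m\frac{d_m}{z-\varepsilon_m}.$$

The next lemma is the central step.

**Lemma 3.** *We have*

$$\sup_x\int_0^\infty|D(x+iy)|\min(y,Y)\,dy\ge\frac14.$$

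*Proof.* Define the real function

$$\begin{aligned}c&=\nabla h\cdot\nabla\tilde h-\tfrac12\big(h\nabla^2\tilde h+\tilde h\nabla^2h\big)\\&=2\big(\partial h\,\bar\partial\tilde h+\bar\partial h\,\partial\tilde h-h\,\partial\bar\partial\tilde h-\tilde h\,\partial\bar\partial h\big).\end{aligned}$$

On the real axis, away from the $\varepsilon_m$, we have $c=1$. Differentiating twice, and using $\partial^2h=Uh$, $\partial^2\tilde h=\tilde U\tilde h$ and their complex conjugates, we find

$$\partial c=2D\,(h\bar\partial\tilde h-\tilde h\bar\partial h),\qquad\nabla^2c=-8|D|^2h\tilde h.\tag{11}$$

The second identity in Eq. (10), applied to $h$ and $\tilde h$, gives $|h\nabla\tilde h-\tilde h\nabla h|^2=h^2+\tilde h^2-2ch\tilde h$. Therefore

$$|\nabla c|^2=4|D|^2\big(h^2+\tilde h^2-2ch\tilde h\big).\tag{12}$$

Wherever $c>-1$, Eqs. (11) and (12) combine into a perfect square:

$$\nabla^2\ln(1+c)=-\frac{4|D|^2(h+\tilde h)^2}{(1+c)^2}\le0.\tag{13}$$

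Suppose that the supremum in the lemma is less than $1/4$. Wherever $0\le c\le1$, Eq. (12) and Lemma 2 give $|\nabla c|\le4|D|\min(y,Y)$. So $c$ cannot fall from $1$ to $0$ along a vertical line with $x\notin\{\varepsilon_m\}$. By continuity, $c\ge0$ throughout the upper half-plane.

The function $v=\ln[(1+c)/2]$ is then superharmonic and bounded below. It vanishes on the boundary, except possibly at the $\varepsilon_m$ and at infinity. For a superharmonic function bounded below, the minimum principle permits finitely many exceptional boundary points [22]. Hence $v\ge0$.

By Eq. (11), $\nabla v=0$ at the regular points of the real axis. Hopf's lemma [22] states that a nonconstant superharmonic function has a nonzero normal derivative at a boundary minimum. So $v\equiv0$, and Eq. (13) gives $D\,(h+\tilde h)\equiv0$. Since $\partial_y(h+\tilde h)=\pm2$ on the axis, we conclude that $D\equiv0$. This contradicts $r\ne\tilde r$. ∎

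The $R_m$ are large when two levels are close. We therefore use the rescaled partial sums

$$Q_j=w_j\sum_{m\le j}R_m,\qquad w_j=\min(\delta_j,4N/b),\qquad1\le j<N.\tag{14}$$

Only exchange terms with $m\le j<l$ survive in $Q_j$, and for these $|\Gamma_{ml}|\le1/\delta_j$. The absolute values of the Pauli coefficients of $Q_j$ thus sum to at most $4N^2+3N^2/8\le5N^2$.

**Theorem 2.** *Let $\Lambda\ge2+\max_j|\ln(b\delta_j/4N)|$. For any two different joint eigenvectors in the same sector, the eigenvalues of some $Q_j$ differ by at least*

$$\gamma=\frac1{4N\Lambda}.$$

*Proof.* Let $\Delta_j=\sum_{m\le j}d_m$. Within a sector $\Delta_N=0$, so summation by parts gives

$$D=-\sum_{j<N}\frac{\Delta_j\,\delta_j}{(z-\varepsilon_j)(z-\varepsilon_{j+1})}.$$

Each denominator has modulus at least $y\max(y,\delta_j/2)$, and

$$\int_0^\infty\frac{\delta_j\min(y,Y)}{y\max(y,\delta_j/2)}\,dy=\min(\delta_j,2Y)\left(2+\left|\ln\frac{\delta_j}{2Y}\right|\right).\tag{15}$$

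The right-hand side is at most $w_j\Lambda$. Lemma 3 now gives $\sum_jw_j|\Delta_j|\ge1/(4\Lambda)$, and one of the terms is at least $\gamma$. ∎

### D. Dependence on the coupling

**Lemma 4.** *Let $\rho=\gamma^2/(800N^5)$, with $\gamma$ as in Theorem 2 at $b=\beta$. The eigenvalue $r$ of $\psi_s(\beta(1+\zeta))$ extends to an analytic solution of Eq. (4) on the complex disk $|\zeta|\le\rho$, with $|r_m|\le2\beta+A$. For real $\zeta$ in the disk,*

$$|\langle\psi_s(\beta)|\psi_s(\beta(1+\zeta))\rangle|^2\ge8/9.$$

*Proof.* Work in the sector of $s$. Let $Q_j(\zeta)$ be the operator (14) at $b=\beta(1+\zeta)$, with the weights frozen at $b=\beta$. Then

$$\|Q_j(\zeta)-Q_j(0)\|\le4N^2|\zeta|.\tag{16}$$

Let $q_j$ be the eigenvalue of $Q_j(0)$ on $\psi_s(\beta)$, and form the parent Hamiltonian $\mathcal K(\zeta)=\sum_j(Q_j(\zeta)-q_j)^2$. By Theorem 2, the Hermitian operator $\mathcal K(0)$ has a simple eigenvalue $0$, and all its other eigenvalues are at least $\gamma^2$. On the disk,

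$$\|\mathcal K(\zeta)-\mathcal K(0)\|\le96N^5|\zeta|<\gamma^2/8.$$

On the circle of radius $\gamma^2/2$ about the origin, the resolvent of $\mathcal K(0)$ has norm at most $2/\gamma^2$. The Neumann series then shows that the spectral projector $\Pi(\zeta)$ for the interior of the circle is analytic, with $\|\Pi(\zeta)-\Pi(0)\|\le1/3$. It therefore has rank one.

This projector commutes with the charges. So $r_m=\mathrm{tr}\,[R_m\Pi(\zeta)]$ is an analytic joint eigenvalue, bounded by $\|R_m\|\le2\beta+A$. For real $\zeta$, continuity identifies $\Pi(\zeta)$ with the branch $s$, and the squared overlap equals $1-\|\Pi(\zeta)-\Pi(0)\|^2$. ∎

## IV. Simulation Algorithms

To simulate $H_V$, we read the label coherently, compute the energy from the label, apply the corresponding phase, and undo the reading. The passage from energy measurement to fast-forwarding is that of Ref. [9].

### A. Choice of parameters

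Absorb $t$ into the Hamiltonian, so that $t=1$, and let $p=\lceil\log_2(2N^2/\eta)\rceil$. Sort the levels, round them down to multiples of $2^{-p}$, and add $m2^{-p}$ to the $m$th. Round $V$ to a nearest nonzero multiple of $2^{-p}$. This changes the Hamiltonian by at most $N^22^{-p}\le\eta/2$ in norm.

The levels are now distinct, and $|V|$, $A$ and all $\delta_j$ lie between $2^{-O(n)}$ and $2^{O(n)}$. We may take $V>0$. Otherwise we treat $-H_V$, which has parameters $(-\varepsilon_m,-V)$, and reverse the sign of the applied phase.

Set

$$\nu=\lceil N/2+\log_2(6/\eta)\rceil,\qquad b_0=\frac1{2V},\qquad b_*=\max(b_0,2^{\nu+2}NA).$$

Choose an integer $\Lambda=O(n)$ that is valid in Theorem 2 for all $b\in[b_0,2b_*]$. This fixes $\gamma$ and $\rho$. We use the grid

$$b_k=b_0(1+\rho/2)^k,\qquad0\le k\le K,$$

where $b_K$ is the first point at or above $b_*$. Since $1/\rho=O(N^7n^2)$, we have $K=O(N^7n^3)$.

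### B. Algorithm for computing the energy from the label

We follow the branch from $b_K$ down to $b_0$ by Taylor expansion and Newton iteration, as in Ref. [13]. What has to be proved is that the step size and the working precision are adequate.

Lemma 1 gives $\|\mathcal J^{-1}\|\le(2b+3A)^{N-1}/b^N$. So there is an explicit $G\ge1$, with $\log G=O(Nn)$, that bounds $\|\mathcal J^{-1}\|$ on the grid and $\|r\|$ on the disks of Lemma 4. Although $G$ is exponentially large, it affects only the number of digits and of Taylor coefficients.

*Newton iteration.* Let $\circ$ denote the entrywise product. Since $F(r+\mathbf e)=\mathcal J(r)\mathbf e+\mathbf e\circ\mathbf e$, a Newton step replaces an error $\mathbf e$ by $\mathcal J(r+\mathbf e)^{-1}(\mathbf e\circ\mathbf e)$. If

$$\|\mathbf e\|\le\frac1{4\|\mathcal J(r)^{-1}\|},\tag{17}$$

then $\|\mathcal J(r+\mathbf e)^{-1}\|\le2\|\mathcal J(r)^{-1}\|$, and the error is at least halved. Once Eq. (17) holds, any polynomial number of digits is obtained in polynomial time, with rounding after each iteration.

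*Starting point.* At $b=b_K\ge4NA$, the guess $bs$ has error at most $\sqrt NA\le b/4$. The smallest singular value of $\mathcal J$ is at least $2(b-A)-A\ge b$. Thus Eq. (17) holds.

*One step.* At $\beta=b_k$, expand $r(\beta(1+\rho\xi))=\sum_ir^{(i)}\xi^i$. Lemma 4 and Cauchy's estimate give $\|r^{(i)}\|\le G$. For $i\ge1$, Eq. (4) gives the recursion

$$\mathcal J(r^{(0)})\,r^{(i)}=\binom2i\beta^2\rho^i\,(1,\dots,1)^T-\sum_{j=1}^{i-1}r^{(j)}\circ r^{(i-j)}.\tag{18}$$

The point $b_{k-1}$ has $|\xi|\le1/2$. Truncation at order $I=\lceil\log_2(8G^2)\rceil$ therefore costs at most $1/(8G)$.

Suppose that the coefficients below order $i\le I$ are known to within $\theta\le1/(4G)$. The errors on the two sides of Eq. (18) total at most $3iG\theta$, and the perturbed Jacobian has an inverse of norm at most $2G$. Including a rounding error $\theta$, we obtain $r^{(i)}$ to within $7IG^2\theta$.

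We first refine $r^{(0)}$ to error $(7IG^2)^{-I}/(16G)$, which takes $O(\log^2G)$ digits. Every coefficient then has error at most $1/(16G)$. The truncated series gives $r(b_{k-1})$ to within $1/(4G)$, so Eq. (17) holds at the next grid point.

After $K$ steps we reach $b_0$. Equation (3) then gives the energy $E_s$ to within $2^{-\nu}$, in time $\mathrm{poly}(n)$.

### C. Algorithm for reading the label

We carry an unknown eigenstate $\psi_s(b_0)$ up the grid. The method is the traversal of an eigenpath by fixed-point search [23,24], with the projectors identified along the way by Theorem 2.

In step $k$, use the weights $w_j(b_k)$ at both $b_k$ and $b_{k+1}$. The weights do not increase with $b$, so Theorem 2 holds at both ends. Phase estimation with median amplification and standard Hamiltonian simulation [25] estimates any $Q_j$ to within $\gamma/8$. Its error amplitude is $2^{-\nu'}$ at a cost of $\mathrm{poly}(n,\nu')$, and up to this error it leaves joint eigenvectors unchanged. The step has three parts.

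1. **Record the charges.** Estimate all $Q_j$ at $b_k$ and keep the results $\hat q_j$. By Eq. (16) and the Hellmann–Feynman theorem, the eigenvalues on our branch move by at most $2N^2\rho\le\gamma/8$ during the step. So $\hat q$ is within $\gamma/4$ of them at both ends.

2. **Build selective phases.** At either end, estimate the $Q_j$ again and test whether all estimates are within $\gamma/2$ of $\hat q$. On our branch the deviation is at most $3\gamma/8$. On any other branch in the sector it is at least $5\gamma/8$ for some $j$. Apply the phase $e^{i\pi/3}$ when the test is passed, and undo the estimation. Within the sector, this gives operators $S$ and $S'$ that multiply only $\psi_s(b_k)$ and $\psi_s(b_{k+1})$, respectively, by $e^{i\pi/3}$.

3. **Move the state.** Apply $C_i$, defined by $C_0=1$ and $C_{i+1}=C_iSC_i^\dagger S'C_i$. Each level of this recursion cubes the infidelity [23]. By Lemma 4, $C_i$ takes $\psi_s(b_k)$ to $\psi_s(b_{k+1})$ with infidelity at most $9^{-3^i}$. It uses $3^i-1$ selective phases, so $O(\nu')$ of them suffice.

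At $b_K$ the state is close to $|s\rangle$, by Eq. (7). We keep all records in ancillas without measuring them, and call the resulting unitary $\mathcal L$. It does not depend on $s$.

Let $\Phi$ run the algorithm of Sec. IV B reversibly on the system qubits, multiply $|s\rangle$ by $e^{-i\hat E_s}$ with the computed energy $\hat E_s$, and erase its workspace. The simulation circuit is

$$\mathcal C=\mathcal L^\dagger\,\Phi\,\mathcal L.\tag{19}$$

Controlling $\Phi$ gives the controlled evolution.

### D. Algorithm for nonuniform couplings

Write $H_p=H_V+H'$, where $V$ is a median of the $V_{ml}$. The Pauli coefficients of $H'$ have absolute sum $\lambda$. Hence $H'$ has a block encoding of size $\mathrm{poly}(n)$ with normalization $\lambda'=\max(\lambda,1/|t|)$.

The interaction-picture algorithm of Low and Wiebe [26] simulates $H_V+H'$ with

$$O\!\left(\lambda'|t|\,\mathrm{polylog}\frac{(\|H_V\|+\lambda')|t|}{\eta}\right)$$

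block encodings, controlled evolutions under $H_V$ for times $O(1/\lambda')$, and further gates. Equation (19) supplies each of these evolutions to the required accuracy with $\mathrm{poly}(n)$ gates.

### E. Implementation with Ising, XY and Heisenberg chains

Swapping qubits along the line makes every gate nearest-neighbor, with a $\mathrm{poly}(n)$ overhead. It remains to obtain a CNOT from Eq. (5), which we do by standard recoupling [3,27].

Fix a bond with $J^\alpha_l\neq0$. Treat qubits $l$ and $l+1$ as one block and every other qubit as its own block, and color the blocks alternately. Apply one Pauli operator (or the identity) to all qubits of the first color, and another to all qubits of the second. Averaging $H$ over these 16 conjugations removes everything except the chosen bond. A further average over $\{1,\sigma^\alpha_l\}$ leaves

$$\frac1{32}\sum_ggHg^\dagger=J^\alpha_l\sigma^\alpha_l\sigma^\alpha_{l+1}.\tag{20}$$

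Evolution under this term for a time $\tau=\pi/(4|J^\alpha_l|)$ is a CNOT up to single-qubit rotations.

For the longitudinal Ising chain the 32 terms commute, so the gate is exact even with fixed parameters. It is also exact for all four chains if the fields and the other bonds can be switched off. For the remaining chains with fixed parameters, dividing $\tau$ into $M$ Trotter intervals gives an error of at most $(\tau\|H\|)^2/(2M)$.

## V. Analytical Study of Fidelity

The circuit $\mathcal L$ consists of polynomially many subroutines, whose errors add at most linearly in norm. Taking $\nu'=\nu+O(\log n)$ makes their sum at most $2^{-\nu-1}$. The final approximation (7) contributes at most $\sqrt NA/b_K\le2^{-\nu-2}$. Writing $\psi_s=\psi_s(b_0)$, we have

$$\big\|(1-|s\rangle\langle s|)\,\mathcal L|\psi_s\rangle|0\rangle\big\|\le2^{-\nu}.$$

On the component with the correct label, $\Phi$ differs from $e^{-iE_s}$ by at most $2^{-\nu}$. On the remainder it differs by at most $2$. Therefore

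$$\big\|(\mathcal C-e^{-iE_s})|\psi_s\rangle|0\rangle\big\|=\big\|(\Phi-e^{-iE_s})\,\mathcal L|\psi_s\rangle|0\rangle\big\|\le3\cdot2^{-\nu}.$$

For a superposition of all $2^N$ eigenstates, the Cauchy–Schwarz inequality bounds the error by $3\cdot2^{N/2-\nu}\le\eta/2$. The rounding in Sec. IV A contributes the other $\eta/2$. The records cause no dephasing beyond this bound, because $\mathcal L^\dagger$ erases them.

## VI. Complexity Analysis

The circuit $\mathcal L$ has $K=\mathrm{poly}(n)$ steps. Each step uses $O(N\nu')$ eigenvalue estimates of size $\mathrm{poly}(n)$. The circuit $\Phi$ is the reversible form of a $\mathrm{poly}(n)$-time classical computation. Together with Secs. IV D, IV E and V, this proves Theorem 1.

Table I compares the result with earlier algorithms. Simulating $H_V$ up to $Et=2^N$ at constant error now takes polynomially many gates, whereas the earlier bounds are exponential in $N$.

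**Table I.** Gate counts for the reduced BCS Hamiltonian.

| Method | Number of gates |
|---|---|
| Recoupling [2,3] | $O(N^4)$ per step, with the number of steps growing as $t^2$ |
| Swap networks and higher-order formulas [4] | $O(N^2)$ per step, with the number of steps at least linear in $t$ |
| Qubitization [7,8] | $\mathrm{poly}(N)\,[Et+\log(1/\eta)]$ |
| This work | $\mathrm{poly}(N,\log(1+Et),\log(1/\eta))$ |

In the exact cases of Sec. IV E, the bound of Theorem 1 also holds for the number of single-qubit pulses. For transverse Ising, XY and Heisenberg chains with fixed parameters, simulating $H_V$ takes $\mathrm{poly}(n,\|H\|/J_{\min})/\eta$ pulses, where $J_{\min}$ is the weakest coupling used. This is still polylogarithmic in $t$.

The polynomial in Theorem 1 has a high degree, which we have not optimized. The improvement is thus asymptotic and concerns long times or high precision. For strongly nonuniform couplings, the theorem gives no advantage over existing methods.

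## VII. Measurement Scheme

Let the levels be distinct, with all parameters given to $O(n)$ bits. Apply $\mathcal L$, measure the system qubits, and apply $\mathcal L^\dagger$. Up to exponentially small error, this is a projective measurement in the joint eigenbasis. Section IV B converts the outcome into the energy. A resolution $2^{-\nu}$ thus costs $\mathrm{poly}(n,\nu)$ gates. The Fourier scheme of Ref. [3] needs evolution times of order $2^\nu$ for the same resolution.

The transport in Sec. IV C works in either direction. Starting from $|s\rangle$ and moving down the grid prepares any chosen eigenstate with $\mathrm{poly}(n)$ gates. Neither assumption of Ref. [12] is needed.

We can also bound the gap of the parent Hamiltonian used in Ref. [12]. In our notation it is $\sum_m(R_m-r_m)^2/(4b^2)$. Within a sector, write

$$D=\sum_md_m\left[\frac1{z-\varepsilon_m}-\frac1{z-\varepsilon_1}\right],$$

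and put $\Lambda'=2+\max\{0,\ln[b(\varepsilon_N-\varepsilon_1)/4N]\}$. Apply Eq. (15) with $\varepsilon_m-\varepsilon_1$ in place of $\delta_j$. Its right-hand side is at most $2Y\Lambda'$, so Lemma 3 gives $\sum_m|d_m|\ge b/(16N\Lambda')$. Between different sectors, $|\sum_md_m|\ge2b$. Hence, for every eigenstate,

$$\text{gap}\ \ge\ \frac1{1024\,N^3\Lambda'^2}.\tag{21}$$

This bound is independent of the smallest level spacing. It does not reach the $1/N$ scaling observed numerically for particular level distributions in Ref. [12].

Finally, for attractive coupling $V<0$, the ground state of each sector is nondegenerate by the Perron–Frobenius theorem. It is therefore the branch that tends to the Fermi sea as $V\to0$, and its label is known. Section IV B computes its energy classically to any number of digits in polynomial time.

## VIII. Conclusion

We have shown that the reduced BCS Hamiltonian can be exponentially fast-forwarded on a nearest-neighbor qubit chain, for arbitrary levels, coupling strength and initial state. A general pairing Hamiltonian incurs a cost linear in time only through the nonuniform part of its coupling. Both results follow from the separation of the conserved charges, which also yields efficient eigenstate preparation and a polynomial-time solution of the Bethe equations. Lowering the degree of the polynomial and extending the separation to anisotropic Richardson–Gaudin models remain open.
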